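\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{|\!|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
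\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oB}{\mathbf{B}}
\newcommand{\oC}{\mathbf{C}}
\newcommand{\oW}{\mathbf{W}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\Ztri}{\mathcal{Z}^{\triangle}}
\newcommand{\Zrec}{\mathcal{Z}^{\square}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\begin{document}

\title[A double factorial Littlewood--Richardson rule]{A positive Littlewood--Richardson rule for the deformed boson-fermion correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give Littlewood--Richardson rules for the double factorial Schur functions with both families of parameters arbitrary.
Under the deformed boson-fermion correspondence of Bump, Hardt, and Scrimshaw, the states obtained by adding particles to the vacuum span a subring of the completed bosonic Fock space.
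We show that its structure constants are partition functions of a $27$ vertex model on a triangle.
Every state has positive weight, in a sense that extends Graham positivity.
On a rectangle, the same model gives a positive rule for multiplying the determinantal functions of the free fermionic six vertex model, which generalizes the theorems of Molev--Sagan and Knutson--Tao.
In charge zero we obtain a formula for every structure constant, prove positivity when one factor is a hook, and give the combinatorial formula for the skew-Pieri coefficients requested by Bump, Hardt, and Scrimshaw.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Littlewood--Richardson rule expands a product of Schur functions into Schur functions by counting combinatorial objects.
For the factorial Schur functions, which depend on one family of parameters $\bal$, the coefficients become polynomials in $\bal$, and they are the structure constants of the torus equivariant cohomology of the Grassmannian.
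Molev and Sagan~\cite{MS} found a formula for them.
Graham~\cite{Graham} showed by geometric means that they are polynomials with nonnegative coefficients in the differences $\alpha_{i+1}-\alpha_i$.
The \textit{puzzles} of Knutson and Tao~\cite{KT} gave the first formula in which this positivity is visible term by term, and tableau rules with the same property are due to Kreiman~\cite{Kreiman} and Molev~\cite{MolevLR}.
The dual basis~\cite{MolevDual} describes equivariant homology and has its own positivity theorems; see~\cite{Anderson,KL,LLS}.

The general free fermionic six vertex model has two families of column parameters $\bal$ and $\bbe$.
The corresponding functions were studied by Motegi~\cite{Motegi}, Aggarwal--Borodin--Petrov--Wheeler~\cite{ABPW}, Miyaura--Mukaihira~\cite{MM}, and Naprienko~\cite{Naprienko}.
Bump, Hardt, and Scrimshaw~\cite{BHS} named them the \textit{double factorial Schur functions} and realized them as the images of the natural basis under a deformed boson-fermion correspondence $\Phi^{(\bal;\bbe)}$.
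Setting $\bbe=0$ gives the factorial Schur functions, while $\bal=0$ gives their duals.
The Cauchy, Jacobi--Trudi, Giambelli, and Murnaghan--Nakayama formulas are all available with both families present.
For products, the state of the art is a contour integral~\cite[Cor.~6.17]{BHS}.
A combinatorial formula is requested in~\cite[Problem~6.16]{BHS} already for the skew-Pieri coefficients, and in~\cite{BHS0} the Graham positivity of the Pieri integral is left unexplained even at $\bbe=0$.

In this paper we give a product rule with both families of parameters, and we show that positivity survives.
Multiplication in the bosonic Fock space adds charges.
We prove that for partitions $\lambda$ and $\mu$ with at most $m$ and $n$ parts,
\begin{equation}
\label{eq:intro}
\Phi^{(\bal;\bbe)}(\ket{\lambda}_m)\cdot\Phi^{(\bal;\bbe)}(\ket{\mu}_n)=\sum_{\ell(\nu)\leqslant m+n} C^{\nu}_{\lambda\mu}\,\Phi^{(\bal;\bbe)}(\ket{\nu}_{m+n}),
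\end{equation}
where each coefficient is a finite sum over the states of a lattice model on a triangle (Theorem~\ref{thm:main}).
Every state contributes a monomial in
\[
\alpha_i,\qquad \alpha_i-\alpha_j\ \ (i>j),\qquad \beta_j-\beta_i\ \ (i>j),\qquad (1-\alpha_i\beta_j)^{\pm1}.
\]
Thus the two families have to be ordered in opposite directions.
The factors in~\eqref{eq:intro} are arbitrary double factorial Schur functions, up to explicit shifts and an explicit prefactor determined by the charge (Proposition~\ref{prop:dictionary}).

The same vertices on a rectangle compute products in finitely many variables (Theorem~\ref{thm:rectangle}).
Here the functions are, up to normalization, the determinants $F_\lambda$ of~\cite{ABPW,Motegi}, and the two factors may have independent parameters as in~\cite{MS}.
When the parameters agree, every state again has positive weight (Theorem~\ref{thm:finite}).
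At $\bbe=0$ this is a Graham positive rule for the equivariant cohomology of the Grassmannian, so it extends the theorem of Knutson and Tao to the second family of parameters.

We then turn to the product of two states of charge zero, which is the normalization used in~\cite[Cor.~6.17]{BHS}.
We express all of its structure constants as partition functions (Corollary~\ref{cor:charge_zero}).
We write the skew-Pieri coefficients as sums over lattice paths, solving~\cite[Problem~6.16]{BHS} (Corollary~\ref{cor:skew_pieri}), and we prove positivity when one factor is a hook (Theorem~\ref{thm:hook}).
Our general charge zero formula has negative terms, and we do not prove positivity in that normalization beyond hooks (Problem~\ref{prob:positivity}).

Our approach descends from that of Zinn-Justin~\cite{ZJ}, who explained the puzzle rule by an integrable model with two species of fermions.
That method has been developed extensively by Knutson and Zinn-Justin~\cite{KZJ}.
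The closest result for rational symmetric functions is due to Gunna, Wheeler, and Zinn-Justin~\cite{GWZ}, who treat the spin Hall--Littlewood functions with parameters $q$ and $s$.
As in the colored models of~\cite{ABW}, an edge of our lattice may carry one fermion of each of two species.
We find the weights by letting symmetrization operators act on functions of two sets of variables.
Their basic relation is the one in the cohomological Hall algebra of the $A_2$ quiver~\cite{KS}, and it reduces the Yang--Baxter type equation that we need to identities between polynomials of degree at most two.

Section~\ref{sec:background} fixes notation and relates our functions to those of~\cite{BHS}.
Section~\ref{sec:model} defines the lattice model, and Section~\ref{sec:operators} realizes its rows as operators.
The two Littlewood--Richardson rules are proved in Section~\ref{sec:rules}.
Section~\ref{sec:zero} treats charge zero.

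\section{Shifted powers and the deformed correspondence}
\label{sec:background}

Let $\bal=(\alpha_i)_{i\in\ZZ}$, $\bbe=(\beta_i)_{i\in\ZZ}$, and $\pp=(p_1,p_2,\dots)$ be indeterminates, and let $\sigma$ raise the indices of $\bal$ and $\bbe$ by one.
Put $\xi(\pp;z)=\sum_{k\geqslant1}p_kz^k/k$ and $[n]=\{1,\dots,n\}$.
Infinite sums are formal power series in all the indeterminates, with the topology given by total degree and $\deg p_k=k$.

For polynomials $f,g$ of degree at most one, the \defn{bracket} $\br fg:=f'g-fg'$ is a constant.
If $h$ is a third such polynomial, then
\begin{subequations}
\begin{align}
\br fg\,h&=\br hg\,f+\br fh\,g, \label{eq:three_term}\\
f(y)g(x)-f(x)g(y)&=\br fg\,(y-x). \label{eq:difference}
\end{align}
\end{subequations}
A \defn{pair} $(P,Q)$ consists of two nonzero polynomials of degree at most one.
We attach to it
\[
u=P/Q,\qquad v=1/Q,\qquad \tau=P',\qquad \kappa=-Q',\qquad d=\br PQ,
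\]
so that
\begin{equation}
\label{eq:tau_kappa}
\tau+\kappa u=dv.
\end{equation}
Subscripts and bars on $(P,Q)$ are inherited by these quantities.
Given a sequence of pairs $(P_i,Q_i)_{i\geqslant1}$ and a set of positive integers $I=\{i_1>\dots>i_n\}$, define
\[
U_i=u_1\cdots u_i,\qquad \varphi_i=U_{i-1}v_i,\qquad d_I=\prod_{i\in I}d_i,\qquad
F_I(z_1,\dots,z_n)=\frac{\det[\varphi_{i_s}(z_t)]_{s,t=1}^n}{\prod_{s<t}(z_s-z_t)}.
\]
We say that $I$ \defn{encodes} $(\lambda,n)$ if $i_s=\lambda_s+n+1-s$ for all $s\in[n]$ and $\ell(\lambda)\leqslant n$.

\begin{lemma}
\label{lem:reflection}
Let $F^*$ be built from the pairs $P^*_i(z)=Q_{N+1-i}(-z)$ and $Q^*_i(z)=P_{N+1-i}(-z)$ for $i\in[N]$.
Then for $I\subseteq[N]$,
\[
F_I(z_1,\dots,z_n)=F^*_{N+1-I}(-z_1,\dots,-z_n)\prod_{t=1}^nU_N(z_t).
\]
\end{lemma}

\begin{proof}
We have $\varphi_i(z)=U_N(z)\varphi^*_{N+1-i}(-z)$.
Reversing the rows of the determinant and negating the variables in the denominator produce the same sign.
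\end{proof}

The \defn{standard pairs} are $(z-\beta_i,\,1-\alpha_iz)$.
For these, $\varphi_i$ is the quotient of shifted powers $(z|\bbe)^{i-1}/(z;\bal)^i$ of~\cite{BHS}.
The \defn{dual pairs} are $(z-\alpha_i,\,1-\beta_iz)$, and we write $\widehat\varphi_i$ and $\hF_I$ for the resulting functions.
In both cases $d_i=1-\alpha_i\beta_i$.
For the rest of this section $F_I$ refers to the standard pairs.

If $I$ encodes $(\lambda,n)$, then $F_I$ has no terms of degree less than $\abs\lambda$, and it becomes the Schur polynomial $s_\lambda$ at $\bal=\bbe=0$.
By induction on the degree in $\bal$ and $\bbe$, every symmetric power series in $z_1,\dots,z_n$ therefore has a unique expansion in the $F_I$.
The same holds for the $\hF_I$.

\begin{definition}
The series $S_I(\pp)$ are defined by
\begin{equation}
\label{eq:S_def}
\prod_{t=1}^ne^{\xi(\pp;z_t)}=\sum_{\abs I=n}S_I(\pp)\,F_I(z_1,\dots,z_n).
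\end{equation}
\end{definition}

Equation~\eqref{eq:S_def} is homogeneous when $p_k,\alpha_i,\beta_i,z_t$ have weights $k,1,-1,-1$.
Hence $S_I$ has no terms of degree less than $\abs\lambda$, and all sums over $I$ below converge.

We use two formulas from~\cite{BHS}.
The first says that $\Phi^{(\bal;\bbe)}$ carries the field $\psi(z)=\sum_iz\varphi_i(z)\psi_i$ to the usual vertex operator~\cite[Thm.~5.1]{BHS}, so that
\begin{equation}
\label{eq:BHS_vertex}
\Phi^{(\bal;\bbe)}\bigl(\psi(z_1)\cdots\psi(z_n)\ket\varnothing\bigr)=\mathsf s^n\prod_{s<t}(z_s-z_t)\prod_tz_te^{\xi(\pp;z_t)},
\end{equation}
where $\mathsf s$ records the charge.
The second is the generating series for the double factorial Schur functions $s_\lambda(\pp\dv\bal;\bbe)$ following~\cite[Def.~5.4]{BHS}.
After applying $\sigma^n$, it reads
\begin{equation}
\label{eq:BHS_series}
\sum_{\ell(\lambda)\leqslant n}s_\lambda(\pp\dv\sigma^n\bal;\sigma^n\bbe)\,F_I(z_1,\dots,z_n)=\Gamma\prod_{t=1}^n\frac{e^{\xi(\pp;z_t)}}{(1-\alpha_1z_t)\cdots(1-\alpha_nz_t)}.
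\end{equation}
Here $I$ encodes $(\lambda,n)$, and the factor $\Gamma$ is independent of the $z_t$ and is fixed by $s_\varnothing=1$.

\begin{proposition}
\label{prop:dictionary}
Let $I$ encode $(\lambda,n)$.
\begin{enumerate}
\item We have $\Phi^{(\bal;\bbe)}(\ket\lambda_n)=\mathsf s^nS_I(\pp)$.
\item With $p_k'=p_k-\alpha_1^k-\dots-\alpha_n^k$, we have
\[
S_I(\pp)=S_{[n]}(\pp)\,s_\lambda(\pp'\dv\sigma^n\bal;\sigma^n\bbe),\qquad
S_{[n]}(\pp)=\prod_{1\leqslant i\leqslant j\leqslant n}(1-\alpha_i\beta_j)\prod_{j=1}^ne^{\xi(\pp;\beta_j)}.
\]
\item Under $p_k=x_1^k+\dots+x_n^k$, the series $S_I$ becomes $S_I(\xx_n):=d_I\hF_I(x_1,\dots,x_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\psi_i\ket\varnothing=0$ for $i\leqslant0$ and $\ket\lambda_n=\psi_{i_1}\cdots\psi_{i_n}\ket\varnothing$, part (1) follows by comparing~\eqref{eq:BHS_vertex} with~\eqref{eq:S_def}.
Comparing~\eqref{eq:BHS_series} with~\eqref{eq:S_def} gives the first formula in (2).
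For the second, put $z_t=\beta_t$ in~\eqref{eq:S_def}.
Only $F_{[n]}$ survives, and its matrix is triangular, giving the value $\prod_{i\leqslant j}(1-\alpha_i\beta_j)^{-1}$.
Part (3) follows from the Cauchy determinant, the Cauchy--Binet formula, and the telescoping sum $\sum_{i\geqslant1}d_i\widehat\varphi_i(x)\varphi_i(z)=(1-xz)^{-1}$ of~\cite[Lemma~2.1]{BHS}.
\end{proof}

\section{The lattice model}
\label{sec:model}

Every line of our lattice carries a pair.
Horizontal edges are labeled by $0,1,2,3$, and vertical edges by $-,\circ,\bullet,\odot$.
The vertical labels stand for an empty site, a white particle, a black particle, and one particle of each color.

Suppose a vertical line with pair $(P,Q)$ crosses a horizontal line with pair $(\bar P,\bar Q)$.
Set
\[
D=\br P{\bar Q},\qquad \bar D=\br{\bar P}Q,\qquad a=\br P{\bar P},\qquad b=\br Q{\bar Q},
\]
and assume $D\neq0$.
The \defn{Boltzmann weight} $R_{\gamma\epsilon}^{\epsilon'\gamma'}$ of the vertex with left label $\gamma$, bottom label $\epsilon$, top label $\epsilon'$, and right label $\gamma'$ is given in Table~\ref{table:weights}.
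There are $27$ vertices of nonzero weight.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l||c|l|}
\hline
(\gamma,\epsilon)&\sum D\,R_{\gamma\epsilon}^{\epsilon'\gamma'}\,(\epsilon',\gamma')&(\gamma,\epsilon)&\sum D\,R_{\gamma\epsilon}^{\epsilon'\gamma'}\,(\epsilon',\gamma')\\
\hline
(0,\bullet)&a\,(\bullet,0)+\bar d\tau\,(\circ,1)+\bar d\,(-,2)&(0,-)&D\,(-,0)\\
(1,\circ)&\tau\,(\bullet,0)+\tau\bar\kappa\,(\circ,1)+\bar\kappa\,(-,2)&(0,\circ)&D\,(\circ,0)\\
(2,-)&d\,(\bullet,0)+d\bar\kappa\,(\circ,1)+b\,(-,2)&(1,-)&D\,(-,1)\\
(0,\odot)&a\,(\odot,0)+\bar d\,(\circ,2)&(1,\odot)&\bar\tau\,(\bullet,2)\\
(2,\circ)&\kappa\tau\,(\odot,0)+\kappa\bar\kappa\,(\circ,2)&(3,\circ)&\kappa\,(\bullet,2)\\
(1,\bullet)&\tau\bar\tau\,(\bullet,1)+\bar\tau\bar\kappa\,(-,3)&(2,\odot)&\kappa\bar\tau\,(\odot,2)\\
(3,-)&d\,(\bullet,1)+b\,(-,3)&(3,\bullet)&\kappa\bar\tau\,(\bullet,3)\\
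(2,\bullet)&\bar D\,(\bullet,2)+\kappa\tau\bar\tau\,(\odot,1)+\kappa\bar\kappa\bar\tau\,(\circ,3)&(3,\odot)&0\\
\hline
\end{array}
\]
\caption{The Boltzmann weights of the vertices, multiplied by $D$.}
\label{table:weights}
\end{table}

A horizontal line may also turn upward and continue as a vertical line with the same pair.
Such a \defn{bend} has one of three types.
Table~\ref{table:bends} lists the bends $\gamma\to\epsilon$ of nonzero weight.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|cc|ccc|ccc|}
\hline
\multicolumn{2}{|c|}{\text{type }\mathsf A}&\multicolumn{3}{c|}{\text{type }\mathsf B}&\multicolumn{3}{c|}{\text{type }\mathsf C}\\
\hline
0\to-&2\to\bullet&0\to\circ&1\to\bullet&2\to\odot&1\to-&2\to\circ&3\to\bullet\\
1&1&\bar d&\bar\tau&\bar\tau\bar\kappa&1&\bar\kappa&1\\
\hline
\end{array}
\]
\caption{The Boltzmann weights of the bends on a line with pair $(\bar P,\bar Q)$.}
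\label{table:bends}
\end{table}

A \defn{state} is a labeling of the edges that agrees with the boundary conditions.
Its weight is the product of the weights of its vertices and bends, and the \defn{partition function} is the sum of the weights of the states.
We use two regions.

\begin{definition}[Triangle]
\label{def:triangle}
Let $I,J,K\subseteq[N]$ have sizes $m$, $n$, and $m+n$.
Draw lines $N,N-1,\dots,1$ entering from the left, in this order from bottom to top.
Line $j$ crosses the vertical parts of lines $N,\dots,j+1$, bends upward, and leaves at the top (Figure~\ref{fig:triangle}).
\begin{itemize}
\item Line $j$ carries the pair $(1+\alpha_jz,\,-z-\beta_j)$.
\item Its left end is labeled $1$ if $j\in I$ and $0$ otherwise.
\item Its top end is labeled $\circ$ if $j\in J$ and $-$ otherwise.
\item Its bend has type $\mathsf A$ if $j\notin K$, type $\mathsf B$ if $j$ is among the $n$ largest elements of $K$, and type $\mathsf C$ if $j$ is among the $m$ smallest.
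\end{itemize}
The partition function is denoted $\Ztri(I,J,K)$.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.7]
\foreach \j in {1,2,3,4}{
  \draw[thick,rounded corners=5pt] (0,{5-\j}) -- ({5-\j},{5-\j}) -- ({5-\j},4.8);
  \node[left] at (0,{5-\j}) {\scriptsize$\j$};
  \node[above] at ({5-\j},4.8) {\scriptsize$\j$};
}
\node at (-1.3,2.5) {$I$};
\node at (2.5,5.9) {$J$};
\node at (3.3,1.8) {$K$};
\end{tikzpicture}
\caption{The triangle for $N=4$.}
\label{fig:triangle}
\end{figure}

Where the vertical line $i$ meets the horizontal line $j$ we have $i>j$, and
\begin{equation}
\label{eq:values}
\begin{gathered}
a=\alpha_i-\alpha_j,\qquad b=\beta_j-\beta_i,\qquad D=1-\alpha_i\beta_j,\qquad\bar D=1-\alpha_j\beta_i,\\
d=1-\alpha_i\beta_i,\qquad\bar d=1-\alpha_j\beta_j,
\end{gathered}
\end{equation}
together with $\tau=\alpha_i$, $\bar\tau=\alpha_j$, and $\kappa=\bar\kappa=1$.

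\begin{definition}[Rectangle]
Let $I,K\subseteq[N]$ and $J\subseteq[M]$ all have size $n$.
Draw vertical lines $1,\dots,N$ from left to right, carrying the dual pairs.
Draw horizontal lines $1,\dots,M$ from bottom to top, carrying given pairs $(\bar P_j,\bar Q_j)$.
The bottom labels are $\bullet$ on $I$ and $-$ elsewhere, and the top labels are $\circ$ on $K$ and $-$ elsewhere.
The left labels are all $0$, and the right labels are $1$ on $J$ and $0$ elsewhere.
The partition function is denoted $\Zrec(I,J,K)$.
\end{definition}

\section{Row operators}
\label{sec:operators}

In this section we realize the edge labels as operators on a space of functions, so that Table~\ref{table:weights} becomes a list of commutation relations.

\subsection{Two species of variables}

Consider the direct sum, over all sizes of $Y$ and $X$, of the spaces of rational functions $f(Y;X)$ that are symmetric in a finite set $Y$ of \defn{black variables} and in a finite set $X$ of \defn{white variables}.
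For a rational function $g$ of one variable $z$, define
\begin{align*}
(\oC[g]f)(Y;X)&=\sum_{x\in X}\frac{g(x)\,f(Y;X-x)}{\prod_{x'\in X-x}(x'-x)},\\
(\oB[g]f)(Y;X)&=\sum_{y\in Y}\frac{g(y)\,f(Y-y;X+y)}{\prod_{y'\in Y-y}(y'-y)},\\
(\oW[g]f)(Y;X)&=\sum_{x\in X}\frac{g(x)\,f(Y+x;X-x)}{\prod_{x'\in X-x}(x-x')}.
\end{align*}
So $\oC$ creates a white variable, $\oB$ turns a white variable black, and $\oW$ turns a black variable white.
We abbreviate $\oW=\oW[1]$.
For a finite set of variables $Z$, let
\[
g[Z]=\sum_{z\in Z}\frac{g(z)}{\prod_{z'\in Z-z}(z-z')}
\]
be the divided difference.

The operators $\oB$ and $\oW$ preserve the total number of variables, and they act as free fermions.
Fix a set $Z$ of $n$ variables and take the exterior algebra on generators $\theta_z$ for $z\in Z$, with rational functions as coefficients.
For $X=\{x_1,\dots,x_l\}\subseteq Z$, the element $\Theta_X=\prod_{s<t}(x_s-x_t)\,\theta_{x_1}\cdots\theta_{x_l}$ does not depend on the ordering, and
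\[
\Theta_{X+x}=\prod_{x'\in X}(x-x')\cdot\theta_x\Theta_X.
\]
Identify a function $f$ of $n$ variables with $\sum_Xf(Z-X;X)\,\Theta_X$.
Put $\theta[g]=\sum_zg(z)\theta_z$, and let $\partial[h]$ be the odd derivation with $\partial[h]\theta[g]=(gh)[Z]$ for all $g$.
The preceding display shows that on elements of degree $l$,
\begin{equation}
\label{eq:exterior}
\oW[g]=\text{left multiplication by }\theta[g],\qquad\qquad\oB[h]=(-1)^{n-l}\partial[h].
\end{equation}

\begin{lemma}
\label{lem:relations}
The operators $\oC[g]$ anticommute with each other, as do the operators $\oB[g]$.
Moreover, $\oW[g]$ commutes with $\oC[h]$, and
\begin{subequations}
\begin{align}
\oC[h]\oB[g]&=\oB[zg]\oC[h]-\oB[g]\oC[zh],\label{eq:CB}\\
\oW[g]\oB[h]-\oB[h]\oW[g]&=(-1)^{\abs Y}(gh)[X\cup Y].\label{eq:WB}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The product $\oC[g]\oC[h]$ is a sum over distinct $x_1,x_2\in X$ of $g(x_1)h(x_2)/(x_2-x_1)$ times an expression symmetric in $x_1,x_2$.
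So it is alternating in $g$ and $h$, and the same argument applies to $\oB$.
Both $\oW[g]\oC[h]f$ and $\oC[h]\oW[g]f$ equal
\[
\sum_{x_1\neq x_2}\frac{g(x_1)h(x_2)\,f(Y+x_1;X-x_1-x_2)}{(x_1-x_2)\prod_{x'\in X-x_1-x_2}(x_1-x')(x'-x_2)}.
\]
The right side of~\eqref{eq:CB} sends $f$ to
\[
\sum_{y\in Y}\ \sum_{x\in X+y}\frac{(y-x)\,g(y)h(x)\,f(Y-y;X+y-x)}{\prod_{y'\in Y-y}(y'-y)\prod_{x'\in X+y-x}(x'-x)}.
\]
The term $x=y$ vanishes.
In the other terms $y-x$ cancels the factor $x'=y$ of the denominator, leaving $\oC[h]\oB[g]f$.
Finally,~\eqref{eq:WB} follows from~\eqref{eq:exterior}.
\end{proof}

Given a pair $(P,Q)$, let $V_-$ be multiplication by $\prod_{z\in X\cup Y}u(z)$.
Given a pair $(\bar P,\bar Q)$, let $H_0$ be multiplication by $\prod_{y\in Y}\bar u(y)$.
Then $V_-$ commutes with $\oB[g]$ and $\oW[g]$, while $H_0$ commutes with $\oC[g]$, and
\begin{equation}
\label{eq:diagonal}
V_-\oC[g]=\oC[ug]V_-,\qquad H_0\oB[g]=\oB[\bar ug]H_0,\qquad\oW[g]H_0=H_0\oW[\bar ug].
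\end{equation}
The remaining \defn{site operators} and \defn{row operators} are
\begin{align*}
V_\circ&=\oC[v]V_-,&V_\bullet&=\oB[1]\oC[v]V_-,&V_\odot&=\oC[v]\oB[1]\oC[v]V_-,\\
H_1&=\oB[\bar v]H_0,&H_2&=\oB[\bar v]\oC[1]H_0,&H_3&=\oB[\bar v]\oC[1]\oB[\bar v]H_0.
\end{align*}
A superscript $(i)$ indicates that the $i$-th pair of a sequence is used.
Let $\one_r$ be the constant function $1$ of $r$ black variables and no white variables.

\begin{lemma}
\label{lem:words}
Let $I\subseteq[N]$, and put $\epsilon_i=-$ for $i\notin I$.
If $\epsilon_i=\circ$ for all $i\in I$, then $V^{(1)}_{\epsilon_1}\cdots V^{(N)}_{\epsilon_N}\one_0=F_I(X)$.
If instead $\epsilon_i=\bullet$ for all $i\in I$, then it equals $F_I(Y)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:diagonal}, the first product is $\oC[\varphi_{i_n}]\cdots\oC[\varphi_{i_1}]\one_0$.
This equals $F_I(X)$ by repeated Laplace expansion along the last row.
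On functions with no white variables, $\oB[1]\oC[g]$ is given by the formula for $\oC[g]$ with $Y$ in place of $X$, which proves the second claim.
\end{proof}

\subsection{The exchange relation}

\begin{theorem}[Exchange relation]
\label{thm:exchange}
For all labels $\gamma$ and $\epsilon$,
\[
H_\gamma V_\epsilon=\sum_{\epsilon',\gamma'}R_{\gamma\epsilon}^{\epsilon'\gamma'}\,V_{\epsilon'}H_{\gamma'}.
\]
\end{theorem}

\begin{proof}
Consider a product $H_\gamma V_\epsilon$ or $V_\epsilon H_\gamma$ with $k$ factors $\oB$ and $l$ factors $\oC$.
Move $V_-$ and $H_0$ to the right by~\eqref{eq:diagonal}, and move every $\oB$ to the left of every $\oC$ by~\eqref{eq:CB}.
We obtain a linear combination of operators
\[
\oB[g_1]\cdots\oB[g_k]\,\oC[h_1]\cdots\oC[h_l]\,V_-H_0.
\]
Call the same linear combination of the functions $\prod_s\bar Q(y_s)g_s(y_s)\prod_tQ(x_t)h_t(x_t)$ the \defn{kernel} of the product.

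The kernel can be read off directly.
Attach $y_1,\dots,y_k$ to the factors $\oB$ and $x_1,\dots,x_l$ to the factors $\oC$, from left to right.
There is a factor $e_{st}:=y_s-x_t$ whenever the $t$-th $\oC$ stands to the left of the $s$-th $\oB$.
In $H_\gamma V_\epsilon$, a $\oB$ belonging to $V_\epsilon$ contributes $\bar P(y_s)$, and a $\oC$ belonging to $H_\gamma$ contributes $Q(x_t)$.
In $V_\epsilon H_\gamma$ they contribute $\bar Q(y_s)$ and $P(x_t)$ instead.
There are no other factors.

By anticommutativity, the operator depends only on the antisymmetrization of its kernel in the $y_s$ and in the $x_t$.
Divide this antisymmetrization by $\prod_{s<t}(y_t-y_s)\prod_{s<t}(x_t-x_s)$, and call the result the \defn{symbol}.
It suffices to verify each relation for the symbols.
The cases $(0,-)$, $(0,\circ)$, and $(1,-)$ are trivial.
With $E_1=y_1+y_2-x_1-x_2$ and $E_2=y_1y_2-x_1x_2$, the other products are as follows.
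\[
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{3pt}
\begin{array}{|c|c|c||c|c|c|}
\hline
&\text{kernel}&\text{symbol}&&\text{kernel}&\text{symbol}\\
\hline
H_0V_\bullet&\bar P(y_1)&\bar P(y_1)&V_\bullet H_0&\bar Q(y_1)&\bar Q(y_1)\\
H_1V_\circ&1&1&V_\circ H_1&e_{11}&e_{11}\\
H_2V_-&Q(x_1)&Q(x_1)&V_-H_2&P(x_1)&P(x_1)\\
\hline
H_0V_\odot&\bar P(y_1)e_{11}&\bar P(y_1)&V_\odot H_0&\bar Q(y_1)e_{11}&\bar Q(y_1)\\
H_2V_\circ&Q(x_1)&\kappa&V_\circ H_2&P(x_2)e_{11}&P(y_1)\\
\hline
H_1V_\bullet&\bar P(y_2)&\bar\tau&V_\bullet H_1&\bar Q(y_1)e_{21}&\bar Q(x_1)\\
H_3V_-&Q(x_1)e_{21}&Q(x_1)&V_-H_3&P(x_1)e_{21}&P(x_1)\\
\hline
H_1V_\odot&\bar P(y_2)e_{21}&\bar\tau&V_\bullet H_2&\bar Q(y_1)P(x_2)e_{21}&D\\
H_3V_\circ&Q(x_1)e_{21}&\kappa&V_\odot H_1&\bar Q(y_1)e_{11}e_{21}e_{22}&\bar Q(0)E_1-\bar\kappa E_2\\
H_2V_\bullet&Q(x_1)\bar P(y_2)e_{21}&\bar D+\kappa\bar\tau E_1&V_\circ H_3&P(x_2)e_{11}e_{21}e_{22}&P(0)E_1+\tau E_2\\
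\hline
H_2V_\odot&Q(x_1)\bar P(y_2)e_{21}e_{22}&\kappa\bar\tau&V_\odot H_2&\bar Q(y_1)P(x_3)e_{11}e_{21}e_{22}&D\\
\hline
H_3V_\bullet&Q(x_1)\bar P(y_3)e_{21}e_{31}&\kappa\bar\tau&V_\bullet H_3&\bar Q(y_1)P(x_2)e_{21}e_{31}e_{32}&D\\
\hline
\end{array}
\]
Each block corresponds to one value of $(k,l)$.
By~\eqref{eq:three_term},
\[
D\bar P=a\bar Q+\bar dP,\qquad D=\tau\bar Q+\bar\kappa P,\qquad DQ=d\bar Q+bP.
\]
These identities give the relations in the second and third blocks.
They also give those in the first block, once we substitute $P(y_1)=P(x_1)+\tau e_{11}$ and $\bar Q(x_1)=\bar Q(y_1)+\bar\kappa e_{11}$.
In the fourth block, the symbol of $\tau V_\odot H_1+\bar\kappa V_\circ H_3$ is $DE_1$, and the three relations follow.
The last two blocks are immediate.
Finally, $H_3V_\odot$ has $k=l=3$ and a kernel of degree at most $5$.
An alternating polynomial in two sets of three variables has degree at least $6$, so $H_3V_\odot=0$.
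\end{proof}

\subsection{Bends}

We need a second family of row operators, which turn one additional black variable white.
Let $\Pi$ be the projection onto the functions of no variables.
Put $\Pi_0=\Pi_2=0$, $\Pi_1=H_0\Pi$, and $\Pi_3=H_2\Pi$, and define
\[
\tH_\gamma=\bar\tau\,H_\gamma\oW+\bar\kappa\,\oW H_\gamma+\Pi_\gamma.
\]
The divided difference $1[Z]$ vanishes unless $\abs Z=1$.
Hence Lemma~\ref{lem:relations} and $\oC[v]^2=0$ give
\begin{equation}
\label{eq:WV}
\oW V_\epsilon=V_\epsilon\oW+\delta_{\epsilon\bullet}V_\circ\Pi.
\end{equation}

\begin{proposition}
\label{prop:exchange_tilde}
Theorem~\ref{thm:exchange} also holds with $\tH$ in place of $H$ on both sides.
\end{proposition}

\begin{proof}
We have $\Pi H_\gamma=\delta_{\gamma0}\Pi$ and $\Pi V_\epsilon=\delta_{\epsilon-}\Pi$.
By Theorem~\ref{thm:exchange} and~\eqref{eq:WV}, the claim therefore reduces to
\[
\delta_{\epsilon\bullet}\,\bar\tau H_\gamma V_\circ\Pi+\bar\kappa R_{\gamma\epsilon}^{\bullet0}\,V_\circ\Pi+\delta_{\epsilon-}\Pi_\gamma=\sum_{\epsilon',\gamma'}R_{\gamma\epsilon}^{\epsilon'\gamma'}V_{\epsilon'}\Pi_{\gamma'}.
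\]
For $(\gamma,\epsilon)=(1,-)$ both sides are $\Pi$.
For $(1,\circ)$ and $(2,-)$ the equation says $\bar\kappa R_{\gamma\epsilon}^{\bullet0}=R_{\gamma\epsilon}^{\circ1}$, which is visible in Table~\ref{table:weights}.
For $(0,\bullet)$ it says $D\bar\tau+a\bar\kappa=\bar d\tau$, which is the derivative of $D\bar P=a\bar Q+\bar dP$.

Since $H_1\Pi=0$ and $H_0\Pi=V_-\Pi=\Pi$, Theorem~\ref{thm:exchange} yields
\begin{align*}
DH_2\Pi&=dV_\bullet\Pi_1+bV_-\Pi_3,&DH_1V_\circ\Pi&=\tau V_\bullet\Pi_1+\bar\kappa V_-\Pi_3,\\
DH_2V_\circ\Pi&=\kappa\tau V_\odot\Pi_1+\kappa\bar\kappa V_\circ\Pi_3,&DH_3V_\circ\Pi&=\kappa V_\bullet\Pi_3.
\end{align*}
These settle $(3,-)$, $(1,\bullet)$, $(2,\bullet)$, and $(3,\bullet)$, respectively.
In the remaining eight cases both sides vanish.
\end{proof}

\begin{lemma}
\label{lem:bends}
Let $\bar V_\epsilon$ be the site operators of the pair $(\bar P,\bar Q)$.
Write $\mathsf A_\gamma^\epsilon$, $\mathsf B_\gamma^\epsilon$, and $\mathsf C_\gamma^\epsilon$ for the weights in Table~\ref{table:bends}.
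Then for $r\geqslant0$,
\[
H_\gamma\one_r=\sum_\epsilon\mathsf A_\gamma^\epsilon\,\bar V_\epsilon\one_r,\qquad
\tH_\gamma\one_{r+1}=\sum_\epsilon\mathsf B_\gamma^\epsilon\,\bar V_\epsilon\one_r,\qquad
\tH_\gamma\one_0=\sum_\epsilon\mathsf C_\gamma^\epsilon\,\bar V_\epsilon\one_0.
\]
\end{lemma}

\begin{proof}
If $f$ has no white variables, then $H_0f=\bar V_-f$ and $\oB[g]f=0$, and $\oB[g]\oC[h]f$ depends only on the product $gh$.
This proves the first formula.
The third follows from the first, Equation~\eqref{eq:WV}, and $\oW\one_0=0$.

For the second we use $\oW\one_{r+1}=\oC[1]\one_r$ and $\Pi\one_{r+1}=0$.
Together with the first formula and~\eqref{eq:WV}, these give
\begin{align*}
\tH_0\one_{r+1}&=\oC[\bar\tau+\bar\kappa\bar u]\,\bar V_-\one_r,&
\tH_1\one_{r+1}&=\bar\tau H_2\one_r=\bar\tau\bar V_\bullet\one_r,\\
\tH_2\one_{r+1}&=\bar\kappa\,\oB[1]\oC[\bar v]\oC[\bar u]\,\bar V_-\one_r,&
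\tH_3\one_{r+1}&=\bar\tau\,\oB[\bar v]\oC[1]\oB[\bar v]\oC[1]\,\bar V_-\one_r.
\end{align*}
The expression for $\tH_0$ equals $\bar d\,\bar V_\circ\one_r$ by~\eqref{eq:tau_kappa}.
By~\eqref{eq:CB} and anticommutativity, the expression for $\tH_3$ vanishes and $\bar V_\odot=\oB[1]\oC[\bar v]\oC[z\bar v]\bar V_-$.
Since $\bar u-\bar\tau z\bar v$ is a constant multiple of $\bar v$, the expression for $\tH_2$ equals $\bar\tau\bar\kappa\,\bar V_\odot\one_r$.
\end{proof}

Theorem~\ref{thm:exchange}, Proposition~\ref{prop:exchange_tilde}, and Lemma~\ref{lem:bends} have the following graphical meaning.
Applying $H_\gamma$ or $\tH_\gamma$ to $V^{(1)}_{\epsilon_1}\cdots V^{(k)}_{\epsilon_k}\one_r$ adds one line to the lattice.
This line enters with label $\gamma$, crosses $k$ vertical lines with bottom labels $\epsilon_1,\dots,\epsilon_k$, and bends upward to create a new site.
For $H_\gamma$ the bend has type $\mathsf A$.
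For $\tH_\gamma$ with $r>0$ it has type $\mathsf B$, and $r$ decreases by one.
For $\tH_\gamma$ with $r=0$ it has type $\mathsf C$.

\section{Littlewood--Richardson rules}
\label{sec:rules}

\subsection{Branching}

We first show that products of row operators compute the branching of the determinants $F_K$.

\begin{proposition}[Branching rule]
\label{prop:branching}
Take pairs $(P_j,Q_j)$ with $d_j\neq0$ for $j\in[N]$.
For $I,K\subseteq[N]$, let $\gamma_j=1$ if $j\in I$ and $\gamma_j=0$ otherwise, and put
\[
T_j=\begin{cases}\tH^{(j)}_{\gamma_j}&\text{if }j\in K,\\ H^{(j)}_{\gamma_j}&\text{if }j\notin K.\end{cases}
\]
If $n\geqslant1$, $m\geqslant0$, and $\abs K=m+n$, then
\[
F_K(z_1,\dots,z_n,\zeta_1,\dots,\zeta_m)=\sum_{\substack{I\subseteq[N]\\ \abs I=m}}\frac{d_I}{d_K}\,(T_N\cdots T_1\one_n)(\varnothing;z_1,\dots,z_n)\,F_I(\zeta_1,\dots,\zeta_m).
\]
\end{proposition}

\begin{proof}
Let $Z=\{z_1,\dots,z_n\}$ and $\chi_i=d_iv_i/U_i$.
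We begin with column operations on the numerator of $F_K$, whose rows are indexed by $k\in K$.
For each $\zeta=\zeta_t$, replace the entries $\varphi_k(\zeta)$ by $(-1)^n\varphi_k[Z+\zeta]$.
This divides the determinant by $\prod_{z\in Z}(z-\zeta)$.
Telescoping over the factors of $\varphi_k$ and using~\eqref{eq:difference}, we get
\[
\frac{\varphi_k(z)-\varphi_k(\zeta)}{z-\zeta}=\sum_{i<k}\varphi_i(\zeta)\,\chi_i(z)\varphi_k(z)+\varphi_k(\zeta)\,\frac{\kappa_k}{Q_k(z)},
\]
and $\varphi_k[Z+\zeta]$ is the divided difference of this function of $z$ over $Z$.

Now subtract $(-1)^n\sum_{i=1}^N\varphi_i(\zeta)(\chi_i\varphi_k)[Z]$, which is a linear combination of the first $n$ columns.
Since $\chi_k\varphi_k=\tau_k/P_k+\kappa_k/Q_k$, the new entry is $(-1)^{n-1}\sum_{i=k}^NM_{ik}\varphi_i(\zeta)$, where
\[
M_{kk}=(\tau_k/P_k)[Z],\qquad\qquad M_{ik}=(\chi_i\varphi_k)[Z]\quad\text{for }i>k.
\]
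Adjoin anticommuting generators $\eta_1,\dots,\eta_N$ to the exterior algebra of Section~\ref{sec:operators}.
Products indexed by sets of integers are taken in decreasing order, and $\eta_I=\prod_{i\in I}\eta_i$.
By the Cauchy--Binet formula, $F_K=\sum_IG_I\,F_I(\zeta_1,\dots,\zeta_m)$, where $G_I$ is the coefficient of $\Theta_Z\eta_I$ in
\[
\Omega=\prod_{k\in K}\Bigl(\theta[\varphi_k]+(-1)^{n-1}\sum_{i=k}^NM_{ik}\eta_i\Bigr).
\]

Let $\Omega_j$ be the product of the factors with $k\leqslant j$, with $\eta_i$ set to $0$ for $i>j$.
Then $\Omega_0=1$ and $\Omega_N=\Omega$.
The operator $1+(-1)^{n-1}\eta_j\partial[\chi_j]$ is an algebra endomorphism that fixes every $\eta_i$ and adds $(-1)^{n-1}M_{jk}\eta_j$ to $\theta[\varphi_k]$ for $k<j$.
So $\Omega_j$ is obtained by applying this operator to $\Omega_{j-1}$ and then, if $j\in K$, multiplying on the left by $\theta[\varphi_j]+(-1)^{n-1}M_{jj}\eta_j$.

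Fix $I$, and let $\omega_j$ be the coefficient of $\eta_{I\cap[j]}$ in $\Omega_j$, with the $\eta_i$ written on the right.
For $\omega$ of degree $l$ in the $\theta_z$, Equation~\eqref{eq:exterior} gives
\[
(-1)^{n-1}\eta_j\partial[\chi_j]\omega=(\oB[\chi_j]\omega)\eta_j,\qquad\qquad(-1)^{n-1}\eta_j\omega=-(-1)^{n-l}\omega\eta_j.
\]
Hence $\omega_j$ is obtained from $\omega_{j-1}$ by the operator
\[
1,\qquad\oB[\chi_j],\qquad\oW[\varphi_j],\qquad\text{or}\qquad\oW[\varphi_j]\oB[\chi_j]-(-1)^{\abs Y}M_{jj},
\]
according as $j$ lies in neither of $I$ and $K$, only in $I$, only in $K$, or in both.
We have $d_j\varphi_j=\tau_jU_{j-1}+\kappa_jU_j$ and $U_{j-1}\chi_j=d_j/P_j$.
By~\eqref{eq:WB}, the fourth operator therefore equals
\[
d_j^{-1}\bigl(\tau_j\oB[\chi_j]\oW[U_{j-1}]+\kappa_j\oW[U_j]\oB[\chi_j]\bigr).
\]
Put $f_j=H_0^{(j)}\cdots H_0^{(1)}\omega_j$.
By~\eqref{eq:diagonal}, in the four cases $f_j$ is obtained from $f_{j-1}$ by
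\[
H_0^{(j)},\qquad d_jH_1^{(j)},\qquad d_j^{-1}\tH_0^{(j)},\qquad\text{or}\qquad\tH_1^{(j)},
\]
where $\Pi$ plays no role because $n\geqslant1$.
Since $f_0=\one_n$ and $G_I=f_N(\varnothing;Z)$, the result follows.
\end{proof}

\subsection{The product in bosonic Fock space}

We now prove our main theorem.
By Proposition~\ref{prop:dictionary}(1), it is the expansion~\eqref{eq:intro}.

\begin{theorem}[Double factorial Littlewood--Richardson rule]
\label{thm:main}
Let $I$ and $J$ be sets of positive integers of sizes $m,n\geqslant1$.
Then
\[
S_I(\pp)\,S_J(\pp)=\sum_{\abs K=m+n}C_{IJ}^K\,S_K(\pp),\qquad\text{where}\qquad C_{IJ}^K=\frac{d_I}{d_K}\,\Ztri(I,J,K)
\]
for any $N\geqslant\max(I\cup J\cup K)$.
The same coefficients give the coproduct for the standard pairs:
\begin{equation}
\label{eq:coproduct}
F_K(z_1,\dots,z_n,\zeta_1,\dots,\zeta_m)=\sum_{I,J}C_{IJ}^K\,F_I(\zeta_1,\dots,\zeta_m)\,F_J(z_1,\dots,z_n).
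\end{equation}
Every state of nonzero weight contributes to $C_{IJ}^K$ a monomial, with coefficient $1$, in
\[
\alpha_i,\qquad \alpha_i-\alpha_j\ \ (i>j),\qquad \beta_j-\beta_i\ \ (i>j),\qquad (1-\alpha_i\beta_j)^{\pm1}.
\]
In particular, $C_{IJ}^K\geqslant0$ whenever $0\leqslant\alpha_1\leqslant\alpha_2\leqslant\cdots$, $\beta_1\geqslant\beta_2\geqslant\cdots$, and all $\alpha_i\beta_j<1$.
\end{theorem}

\begin{proof}
We prove~\eqref{eq:coproduct} first.
The factor $\prod U_N$ in Lemma~\ref{lem:reflection} is the same on both sides of~\eqref{eq:coproduct}.
So we may replace the standard pairs by the pairs $(1+\alpha_jz,-z-\beta_j)$, listed in the order $j=N,\dots,1$.
We keep the name $j$ for each pair.
Proposition~\ref{prop:branching} then says that the coefficient of $F_I(\zeta_1,\dots,\zeta_m)$ is $(d_I/d_K)\,T_1\cdots T_N\one_n$.

Apply $T_N,\dots,T_1$ in turn, expanding each time as described at the end of Section~\ref{sec:operators}.
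This builds the triangle line by line.
The first $n$ operators $\tH$ belong to the $n$ largest elements of $K$.
They produce bends of type $\mathsf B$ and lower $\one_n$ to $\one_0$, so the remaining $m$ produce bends of type $\mathsf C$.
Thus $T_1\cdots T_N\one_n$ is a linear combination of the functions $V^{(N)}_{\epsilon_N}\cdots V^{(1)}_{\epsilon_1}\one_0$, and the coefficients are the partition functions of the triangle with top labels $\epsilon_N,\dots,\epsilon_1$.

All of our relations preserve the numbers of black and of white variables, which at the end are $0$ and $n$.
Hence only words with $n$ letters $\circ$ and all other letters $-$ occur.
By Lemma~\ref{lem:words} these give the functions $F_J$, proving~\eqref{eq:coproduct}.

Now write~\eqref{eq:S_def} for the $m+n$ variables $z_s,\zeta_t$.
Its left side is the product of the left sides for the two groups of variables.
Substituting~\eqref{eq:coproduct} and comparing coefficients of $F_IF_J$ gives the product formula.
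The description of the weights follows from Tables~\ref{table:weights} and~\ref{table:bends} and from~\eqref{eq:values}, since $i>j$ at every vertex of the triangle.
\end{proof}

In the examples we record a state by the vertical labels just above each horizontal line, from bottom to top.

\begin{example}
Let $I=\{3\}$, $J=\{1,2\}$, and $K=\{1,2,3\}$, and write $D_{ij}=1-\alpha_i\beta_j$.
There are two states,
\[
(\bullet),\ (\bullet,\circ),\ (-,\circ,\circ)\qquad\text{and}\qquad(\bullet),\ (-,\odot),\ (-,\circ,\circ).
\]
They give
\[
C_{IJ}^K=\frac{\alpha_3(\alpha_3-\alpha_2)}{D_{21}D_{31}D_{32}}+\frac{\alpha_2\alpha_3}{D_{21}D_{32}}=\frac{\alpha_3^2}{D_{31}D_{32}}.
\]
\end{example}

\begin{example}
Let $I=J=\{2,4\}$ and $K=\{1,3,5,7\}$, so that $\lambda=\mu=(2,1)$ and $\nu=(3,2,1)$.
At $\bal=\bbe=0$ two states survive, each of weight $1$.
Both begin with $(\circ)$, $(\circ,-)$, $(\circ,-,\circ)$ and end with $(-,-,-,\circ,-,\circ,-)$.
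In between they read
\begin{gather*}
(-,\bullet,\circ,-),\quad(-,-,\circ,\circ,-),\quad(-,-,-,\circ,\bullet,-),\\
(-,\circ,-,\bullet),\quad(-,\circ,-,-,\circ),\quad(-,-,\bullet,-,\circ,-).
\end{gather*}
We recover the classical Littlewood--Richardson coefficient $2$.
\end{example}

\subsection{Finitely many variables}

Next we multiply two functions of the same $n$ variables and expand the result in the same basis.

\begin{theorem}[Molev--Sagan type rule]
\label{thm:rectangle}
Let $\bar F_J$ be built from pairs $(\bar P_j,\bar Q_j)_{j\in[M]}$ whose coefficients are polynomials in any set of indeterminates, with $\bar Q_j(0)=1$.
If $\abs I=\abs J=n\geqslant1$, then
\[
\bar d_J\,\hF_I(x_1,\dots,x_n)\,\bar F_J(x_1,\dots,x_n)=\sum_{\abs K=n}\Zrec(I,J,K)\,\hF_K(x_1,\dots,x_n),
\]
where each partition function may be computed with any $N\geqslant\max(I\cup K)$.
\end{theorem}

\begin{proof}
Fix $N\geqslant\max I$, and suppose first that the coefficients of the barred pairs are generic.
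Let $T_j$ be $\tH_0$ for $j\in J$ and $H_0$ for $j\notin J$, formed with the $j$-th barred pair.
Proposition~\ref{prop:branching} with $m=0$ gives $T_M\cdots T_1\one_n=\bar d_J\bar F_J$.
Each $T_j$ commutes with multiplication by $\hF_I(X\cup Y)$.
So Lemma~\ref{lem:words} yields
\[
\bar d_J\hF_I\bar F_J=T_M\cdots T_1\,V^{(1)}_{\epsilon_1}\cdots V^{(N)}_{\epsilon_N}\one_0,
\]
where the site operators use the dual pairs and $\epsilon_1,\dots,\epsilon_N$ are the bottom labels of the rectangle.

Expand the right side as before.
We obtain the rectangle with a triangle attached on its right, in which line $j$ has a bend of type $\mathsf C$ if $j\in J$ and of type $\mathsf A$ otherwise.
The outcome is a finite linear combination of the determinants $F_K$, with $K\subseteq[N+M]$, for the sequence consisting of the first $N$ dual pairs followed by the barred pairs.

Let the labels $-,\circ,\bullet,\odot$ carry $0,1,1,2$ particles, and let the labels $0,1,2,3$ carry $0,0,1,1$ particles.
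Particles are conserved at all vertices and at bends of types $\mathsf A$ and $\mathsf C$.
If $K\subseteq[N]$, then no particle leaves the attached triangle, so none of its edges carries a particle.
Line $j$ must then enter it with label $1$ if $j\in J$ and with label $0$ otherwise, and the triangle has weight $1$.
Hence the coefficient of $F_K=\hF_K$ is $\Zrec(I,J,K)$.

If $K\not\subseteq[N]$, then a row of the determinant defining $F_K$ vanishes at $\alpha_1,\dots,\alpha_N$.
Therefore
\[
\bar d_J\hF_I\bar F_J=\sum_{K\subseteq[N]}\Zrec(I,J,K)\,\hF_K
\]
holds at the point $\alpha_L=(\alpha_l)_{l\in L}$ for every $n$-subset $L\subseteq[N]$.
The only denominators here that involve the barred pairs are $D=\bar Q_j(\alpha_i)$, so these equations persist when the barred pairs are specialized.

Finally, $\widehat\varphi_k(\alpha_l)$ vanishes for $k>l$ and not for $k=l$.
So $\hF_K(\alpha_L)=0$ unless $k_s\leqslant l_s$ for all $s$, and $\hF_K(\alpha_K)\neq0$.
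The values at the points $\alpha_L$ with $L\subseteq[N]$ thus determine the coefficients of the $\hF_K$ with $K\subseteq[N]$ in any expansion.
Since $N$ was arbitrary, the theorem follows.
\end{proof}

\begin{theorem}[Positive rule in finitely many variables]
\label{thm:finite}
Let the horizontal lines of the rectangle also carry the dual pairs.
For $\abs I=\abs J=n\geqslant1$,
\[
S_I(\xx_n)\,S_J(\xx_n)=\sum_{\abs K=n}\frac{d_I}{d_K}\,\Zrec(I,J,K)\,S_K(\xx_n).
\]
Every state of nonzero weight contributes a monomial, with coefficient $1$, in
\[
\beta_i,\qquad \alpha_i-\alpha_j\ \ (i>j),\qquad \beta_j-\beta_i\ \ (i>j),\qquad (1-\alpha_i\beta_j)^{\pm1}.
\]
\end{theorem}

\begin{proof}
The formula follows from Theorem~\ref{thm:rectangle} and Proposition~\ref{prop:dictionary}(3).
At the vertex in column $i$ and row $j$ we have~\eqref{eq:values}, now with $\tau=\bar\tau=1$, $\kappa=\beta_i$, and $\bar\kappa=\beta_j$.
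It remains to show that in a state of nonzero weight every vertex with $i\leqslant j$ has weight $1$.

We prove by induction on $j$ that just below row $j$, the columns $i<j$ carry only the labels $-$ and $\circ$.
This is vacuous for $j=1$.
Assume it for $j$.
Row $j$ begins with label $0$, so it crosses these columns with weight $1$, changes none of their labels, and reaches column $j$ with label $0$.
There we have $a=0$ and $D=\bar d$.
By Table~\ref{table:weights}, this vertex has weight $1$ and top label $-$ or $\circ$, which completes the induction.
\end{proof}

\begin{remark}
At $\bbe=0$, the function $S_I(\xx_n)$ is the factorial Schur polynomial $s_\lambda(x_1,\dots,x_n|\bal)$.
Then $\kappa=\bar\kappa=b=0$, so the labels $3$ and $\odot$ are never created.
Ten vertices remain, nine of weight $1$ and one of weight $\alpha_i-\alpha_j$, just as for the rhombi of equivariant puzzles~\cite{KT,ZJ}.
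In this case Theorem~\ref{thm:finite} is a Graham positive formula for the equivariant Littlewood--Richardson coefficients.
\end{remark}

\section{Products in charge zero}
\label{sec:zero}

In this section $s_\lambda=s_\lambda(\pp\dv\bal;\bbe)$, and we study the coefficients in $s_\lambda s_\mu=\sum_\nu c_{\lambda\mu}^\nu s_\nu$.

\begin{corollary}
\label{cor:charge_zero}
Let $I,J,K$ encode $(\lambda,n)$, $(\mu,n)$, $(\nu,n)$ for some $n\geqslant1$.
In the rectangle, let row $j$ carry the pair $(1-\beta_jz,\,1)$ for $j\in[n]$, and let row $n+j$ carry the $j$-th dual pair.
Then
\[
\sigma^nc_{\lambda\mu}^\nu=\frac{d_I}{d_K}\,\Zrec(I,J+n,K)\prod_{1\leqslant i\leqslant j\leqslant n}(1-\alpha_i\beta_j)^{-1}.
\]
\end{corollary}

\begin{proof}
Apply $\sigma^n$ to the product expansion and specialize $p_k=\sum_{t=1}^n(x_t^k-\alpha_t^k)$.
By Proposition~\ref{prop:dictionary}, $s_\lambda$ becomes $S_I(\xx_n)/S_{[n]}(\xx_n)$, and likewise for every partition with at most $n$ parts.

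Suppose $\rho$ has $n'>n$ parts.
The same proposition, with indices beginning at $n-n'+1$, expresses the image of $s_\rho$ as a multiple of a determinant $\hF$ evaluated at $x_1,\dots,x_n,\alpha_0,\dots,\alpha_{n-n'+1}$.
Since $\rho_{n'}>0$, the column of $\alpha_{n-n'+1}$ vanishes.
So $s_\rho$ becomes $0$.

Thus $\sigma^nc_{\lambda\mu}^\nu$ is the coefficient of $S_K(\xx_n)$ in $S_I(\xx_n)S_J(\xx_n)/S_{[n]}(\xx_n)$.
For the stated pairs we have $\bar F_{J+n}=\hF_J\prod_{j,t=1}^n(1-\beta_jx_t)$.
Now use Theorem~\ref{thm:rectangle} and the formula for $S_{[n]}$.
\end{proof}

The first $n$ rows in Corollary~\ref{cor:charge_zero} have negative weights.
For hooks there is a better formula, which rests on the following evaluation.
From now on $(P_i,Q_i)$ are the standard pairs, for all $i\in\ZZ$.
Contours enclose the points $\beta_i$ and exclude the points $\alpha_i^{-1}$.

\begin{lemma}
\label{lem:paths}
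Choose $A_1,\dots,A_r$ among the $P_i$ and $B_1,\dots,B_s$ among the $Q_i$, with repetitions allowed.
Let $L_1,\dots,L_{r+s-2}$ have degree at most one.
Then
\[
\oint\frac{L_1\cdots L_{r+s-2}}{A_1\cdots A_r\,B_1\cdots B_s}\,\frac{dz}{2\pi\ii}
\]
vanishes if $r=0$ or $s=0$.
Otherwise it is the sum of the weights of the lattice paths from $(1,1)$ to $(r,s)$.
The weight of a path is the product of
\begin{itemize}
\item $\br{A_i}{B_j}^{-1}$ for each point $(i,j)$ on the path,
\item $\br{L_{i+j-1}}{B_j}$ for each step $(i,j)\to(i+1,j)$, and
\item $\br{A_i}{L_{i+j-1}}$ for each step $(i,j)\to(i,j+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The integrand is $O(z^{-2})$ at infinity, so the integral vanishes when all poles lie on one side of the contour.
For $r=s=1$ it equals $\br{A_1}{B_1}^{-1}$.
In general, write $L_1$ in terms of $A_1$ and $B_1$ by~\eqref{eq:three_term} and use induction on $r+s$.
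\end{proof}

Let $G_{\nu/\lambda}(z,w)=\widehat s_{\nu/\lambda}(z/(-w)\dv\bal;\bbe)$ be the skew dual function of~\cite{BHS} in one pair of variables.
The skew Cauchy identity~\cite[Thm.~5.27]{BHS} gives
\begin{equation}
\label{eq:cauchy}
e^{\xi(\pp;z)-\xi(\pp;w)}s_\lambda=\sum_\nu G_{\nu/\lambda}(z,w)\,s_\nu.
\end{equation}
By~\cite[Thm.~6.10]{BHS}, $G_{\nu/\lambda}$ is either $0$ or the weight of the unique state of one row of the six vertex model.
Explicitly, it is nonzero exactly when $\nu/\lambda$ is a disjoint union of ribbons, and it is then a product over the columns $i\in\ZZ$.
The factor of column $i$ has denominator $Q_i(z)$ if $i>0$ and $Q_i(w)$ if $i\leqslant0$.
To describe its numerator, call $i$ occupied if $i=\lambda_t+1-t$ for some $t$, and let $[e,f)$ run over the content intervals of the ribbons.
The numerator is
\begin{equation}
\label{eq:six_vertex}
\begin{array}{c|cccc}
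&i=e&e<i<f&i=f&\text{otherwise}\\
\hline
i\text{ occupied}&d_i&\beta_i-w&&Q_i(w)\\
i\text{ unoccupied}&&z-\beta_i&z-w&Q_i(z)
\end{array}
\end{equation}
Because the charge is zero, the product has equally many linear factors in $z$ above and below the fraction bar, and the same holds for $w$.

\begin{corollary}[Skew-Pieri coefficients]
\label{cor:skew_pieri}
For $k\geqslant1$, each coefficient $c_{k,\mu/\nu}^{\lambda/\eta}$ and $\overline c_{k,\mu/\nu}^{\lambda/\eta}$ of~\cite[Cor.~6.15]{BHS} is a lattice path sum as in Lemma~\ref{lem:paths}, multiplied by the factors that do not involve $z$.
\end{corollary}

\begin{proof}
By definition,
\[
c_{k,\mu/\nu}^{\lambda/\eta}=d_k\oint G_{\nu/\eta}(\beta_0,z)\,G_{\lambda/\mu}(z,\beta_0)\,\frac{Q_1\cdots Q_{k-1}}{P_0P_1\cdots P_k}\,\frac{dz}{2\pi\ii}.
\]
The integrand for $\overline c_{k,\mu/\nu}^{\lambda/\eta}$ is $G_{\nu/\eta}(z,\beta_1)G_{\lambda/\mu}(\beta_1,z)$ times a quotient of $k-1$ factors $Q_i$ by $k+1$ factors $P_i$.
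By~\eqref{eq:six_vertex}, both integrands have the form required in Lemma~\ref{lem:paths}.
\end{proof}

The dual functions are explicit multiples of the functions $s_{\lambda/\mu}(\pp\dv\bbe;\bal)$ by~\cite[Thm.~5.29]{BHS}, so their Pieri coefficients are covered as well.
This solves~\cite[Problem~6.16]{BHS}.

To discuss positivity, order the integers by $1\prec2\prec3\prec\dots\prec-2\prec-1\prec0$, as in~\cite{Anderson,LLS}.
Let $\mcN$ be the set of polynomials with nonnegative integer coefficients in
\[
\alpha_j-\alpha_i\ \ (i<j),\qquad\beta_i-\beta_j\ \ (i\prec j),\qquad(1-\alpha_i\beta_j)^{\pm1}.
\]

\begin{theorem}[Positivity for hooks]
\label{thm:hook}
If $\mu$ is a hook, then $c_{\lambda\mu}^\nu\in\mcN$ for all $\lambda$ and $\nu$.
In particular, both Pieri rules are positive.
\end{theorem}

\begin{proof}
Call a function of $z$ \defn{admissible} if it has the form
\[
g=\prod_{i\in X_1}P_i\prod_{i\in X_2}Q_i\prod_{i\in X_3}Q_i^{-1}
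\]
for finite sets $X_1\subset\ZZ$, $X_2\subset\ZZ_{\leqslant0}$, and $X_3\subset\ZZ_{>0}$ with $\abs{X_3}=\abs{X_1}+\abs{X_2}+1$.
By the orthogonality relation~\cite[Prop.~2.3]{BHS}, the coefficient of $\varphi_k$ in $g$ is
\[
d_k\oint g\,\frac{Q_1\cdots Q_{k-1}}{P_1\cdots P_k}\,\frac{dz}{2\pi\ii}.
\]
Cancel all common factors and then apply Lemma~\ref{lem:paths}.
Each $A$ is a $P_i$ with $1\leqslant i\leqslant k$, and each $B$ is a $Q_j$ with $j\geqslant k$.
Each $L$ is a $P_t$ with $t\succ k$ or a $Q_t$ with $t<k$.
We have $\br{P_i}{P_t}=\beta_i-\beta_t$ and $\br{Q_t}{Q_j}=\alpha_j-\alpha_t$, and the other brackets have the form $1-\alpha\beta$.
So the coefficient lies in $\mcN$.

Let $\dagger$ be the involution that negates the variable and sends $\alpha_i\mapsto-\alpha_{1-i}$ and $\beta_i\mapsto-\beta_{1-i}$.
It preserves $\mcN$, and it satisfies $P^\dagger_{1-i}(w)=\beta_i-w$ and $Q^\dagger_{1-i}(w)=Q_i(w)$.
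For $\mu=(k,1^{l-1})$, formula~\eqref{eq:six_vertex} gives
\[
G_{\mu/\varnothing}=d_{1-l}\,(z-w)\,\varphi_k(z)\,\varphi_l^\dagger(w),
\]
while $G_{\mu/\varnothing}=0$ if $\mu$ is neither empty nor a hook.
Equation~\eqref{eq:cauchy} implies $G_{\nu/\lambda}=\sum_\mu c_{\lambda\mu}^\nu G_{\mu/\varnothing}$.
Hence $d_{1-l}\,c_{\lambda\mu}^\nu$ is the coefficient of $\varphi_k(z)\varphi_l^\dagger(w)$ in
\[
\frac{G_{\nu/\lambda}(z,w)-\delta_{\lambda\nu}}{z-w}.
\]
It suffices to write this quotient as an $\mcN$-linear combination of products $g(z)h^\dagger(w)$ with $g$ and $h$ admissible.

Suppose $\nu\neq\lambda$ and $G_{\nu/\lambda}\neq0$.
Then at least one column has numerator $z-w$.
Cancel one such factor, and in every other such column $i$ substitute
\begin{equation}
\label{eq:split}
z-w=d_i^{-1}\bigl((z-\beta_i)Q_i(w)+(\beta_i-w)Q_i(z)\bigr).
\end{equation}
After expanding, each column has at most one numerator factor in each variable, so every term has the required form.

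Now suppose $\nu=\lambda$.
Match the unoccupied columns $j\leqslant0$ bijectively with the occupied columns $i>0$.
Then $G_{\lambda/\lambda}$ is the product over the matched columns of
\[
\frac{Q_j(z)Q_i(w)}{Q_j(w)Q_i(z)}=1+\frac{(\alpha_i-\alpha_j)(z-w)}{Q_j(w)Q_i(z)}.
\]
Expand the product and discard the term $1$.
In each remaining term, cancel one factor $z-w$ and apply~\eqref{eq:split} to the others, each with its own column $i$.
Again every term has the required form.
\end{proof}

\begin{problem}
\label{prob:positivity}
Prove that $c_{\lambda\mu}^\nu\in\mcN$ for all partitions $\lambda$, $\mu$, and $\nu$.
\end{problem}

At $\bbe=0$ this is Graham positivity~\cite{Graham,KT,MolevLR}, and at $\bal=0$ it is the positivity of the dual Littlewood--Richardson polynomials~\cite{Anderson,LLS}.
Theorem~\ref{thm:main} proves the analogous statement for states with no holes below the origin.
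Every nonvacuum basis state of charge zero has such holes, and our positive rule does not reach those states.

\begin{thebibliography}{99}

\bibitem{ABPW}
A.~Aggarwal, A.~Borodin, L.~Petrov, and M.~Wheeler.
Free fermion six vertex model: symmetric functions and random domino tilings.
\textit{Selecta Math. (N.S.)}, 29, 2023. \texttt{arXiv:2109.06718}.

\bibitem{ABW}
A.~Aggarwal, A.~Borodin, and M.~Wheeler.
Colored fermionic vertex models and symmetric functions.
\textit{Commun. Am. Math. Soc.}, 3, 2023.

\bibitem{Anderson}
D.~Anderson.
Strong equivariant positivity for homogeneous varieties and back-stable coproduct coefficients.
\texttt{arXiv:2302.12765}.

\bibitem{BHS}
D.~Bump, A.~Hardt, and T.~Scrimshaw.
Factorial Fock free fermions.
arXiv preprint, 2024.

\bibitem{BHS0}
D.~Bump, A.~Hardt, and T.~Scrimshaw.
On the boson-fermion correspondence for factorial Schur functions.
\texttt{arXiv:2502.02841}.

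\bibitem{Graham}
W.~Graham.
Positivity in equivariant Schubert calculus.
\textit{Duke Math. J.}, 109, 2001.

\bibitem{GWZ}
A.~Gunna, M.~Wheeler, and P.~Zinn-Justin.
Structure constants for spin Hall--Littlewood functions.
\texttt{arXiv:2504.19205}.

\bibitem{KL}
A.~Knutson and M.~Lederer.
A $K_T$-deformation of the ring of symmetric functions.
arXiv preprint, 2015.

\bibitem{KT}
A.~Knutson and T.~Tao.
Puzzles and (equivariant) cohomology of Grassmannians.
\textit{Duke Math. J.}, 119, 2003.

\bibitem{KZJ}
A.~Knutson and P.~Zinn-Justin.
Schubert puzzles and integrability I, II, III.
arXiv preprints, 2017, 2021, 2023.

\bibitem{KS}
M.~Kontsevich and Y.~Soibelman.
Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants.
\textit{Commun. Number Theory Phys.}, 5, 2011.

\bibitem{Kreiman}
V.~Kreiman.
Equivariant Littlewood--Richardson skew tableaux.
\textit{Trans. Amer. Math. Soc.}, 362, 2010.

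\bibitem{LLS}
T.~Lam, S.~J. Lee, and M.~Shimozono.
Back stable Schubert calculus.
\textit{Compos. Math.}, 157, 2021.

\bibitem{MM}
Miyaura and Mukaihira.
Generalized factorial Schur functions, biorthogonal rational functions and the $R_{II}$ chain.
Cited after~\cite{BHS,Naprienko}.

\bibitem{MolevDual}
A.~I. Molev.
Comultiplication rules for the double Schur functions and Cauchy identities.
\textit{Electron. J. Combin.}, 16, 2009.

\bibitem{MolevLR}
A.~I. Molev.
Littlewood--Richardson polynomials.
\textit{J. Algebra}, 321, 2009.

\bibitem{MS}
A.~I. Molev and B.~E. Sagan.
A Littlewood--Richardson rule for factorial Schur functions.
\textit{Trans. Amer. Math. Soc.}, 351, 1999.

\bibitem{Motegi}
K.~Motegi.
Izergin--Korepin analysis on the projected wavefunctions of the generalized free-fermion model.
\textit{Adv. Math. Phys.}, 2017.

\bibitem{Naprienko}
S.~Naprienko.
Free fermionic Schur functions.
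\texttt{arXiv:2301.12110}.

\bibitem{ZJ}
P.~Zinn-Justin.
Littlewood--Richardson coefficients and integrable tilings.
\textit{Electron. J. Combin.}, 16, 2009.

\end{thebibliography}

\end{document}
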